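\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{Dynamic Cheap Talk without Read Receipts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a discounted sender-receiver game in which the state follows a Markov chain, the sender gets no feedback, and each message is lost with a small probability. The sender does not learn which messages arrive. We show that this friction restores commitment in exact equilibrium. When her payoff is state-independent, every long-run commitment payoff that she prefers to babbling is approximated by sequential equilibria, for every irreducible aperiodic chain. With i.i.d.\ or pseudo-renewal states she therefore approaches the Bayesian persuasion payoff, although without losses, or with read receipts, no equilibrium gives her more than static cheap talk. With general preferences and i.i.d.\ states, exact Nash equilibria approximate the strict outcomes of credible persuasion that she prefers to babbling.
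\end{abstract}

\maketitle

\section{Introduction}

An expert who can commit to a disclosure rule is more influential than one who cannot. The usual defense of the commitment assumption is that advice is given repeatedly. Often, however, the expert does not see what the decision-maker does, and the decision-maker does not find out whether the advice was right. The only thing left to discipline the expert is the record of her own messages.

Is that record enough? Two papers give opposite answers. Jain (2026) shows that it is, if equilibrium is approximate. By holding the sender to message quotas, the receiver enables a sender with state-independent preferences to earn her Bayesian persuasion payoff. But to enforce a quota he must sometimes take an action that he knows to be wrong. Kuvalekar, Lipnowski and Ramos (2022) require exact optimality and find, for i.i.d.\ states, that the same sender gains nothing from repetition. Together, these results suggest that restoring commitment takes a slightly irrational receiver.

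We show that fully rational players suffice, once the absence of feedback is taken one step further. An adviser who cannot see whether her recommendation was followed may not know whether it was read. We therefore let each message be lost with a small probability $\eps$, without informing the sender. Nothing else is added. There are no commitment types, lying costs, transfers, mediators or public randomization, and the receiver never observes a past state.

Our main result (Theorem~\ref{th:main}) concerns a sender with state-independent preferences and an arbitrary irreducible aperiodic chain. Among the payoffs that she prefers to babbling, those attained in sequential equilibrium, as players become patient and then $\eps$ vanishes, are exactly the long-run payoffs under full commitment. The limit is discontinuous. For the pseudo-renewal chains of Jain (2026), which include i.i.d.\ states, her best equilibrium payoff jumps from the quasi-concave envelope of her indirect utility at $\eps=0$ to the concave envelope at $\eps=0^+$. The gain disappears if she learns which messages were delivered (Proposition~\ref{prop:receipts}).

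To see why, note that the sender must be indifferent among all the message paths she uses. A path that is too favorable can be offset by a spell of silence. A path that is too unfavorable cannot be offset, because no continuation is better than the best equilibrium. She must therefore avoid such paths. But a sender who is steering away from a forbidden path speaks without regard to the state. If the receiver can tell, he ignores her, so nearby paths become unfavorable and must be forbidden too. Without losses, communication unravels.

With losses, the receiver presumes that the messages he missed were typical. Hence he underestimates how close the sender is to a rare forbidden path. We show that forbidding paths of total probability $\theta$ makes him suspicious with probability at most of order $\theta^{1+\kappa}$, for some $\kappa>0$. For small $\theta$, the new exclusions are negligible next to those that caused them, and the unraveling stops. His ignorance need only be temporary. At the end of each block of periods, a few check messages let him recover what he missed and test whether the sender kept to the permitted paths.

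The same force operates when the sender's payoff depends on the state. For i.i.d.\ states, Theorem~\ref{th:general} obtains the strict outcomes of credible persuasion (Lin and Liu, 2024), whenever they improve on babbling, as limits of exact Nash equilibria. For generic primitives, strictness can be dropped.

\medskip

\textbf{Related Literature}: The closest papers are Jain (2026), whose model we perturb, and Kuvalekar, Lipnowski and Ramos (2022), whose impossibility result we show to be sensitive to arbitrarily rare losses. The principle behind that impossibility, that a patient player facing myopic opponents is held to her worst path, goes back to Fudenberg, Kreps and Maskin (1990). When the sender observes the receiver's actions, exact equilibria can rely on rewards and punishments for the receiver; see Renault, Solan and Vieille (2013) and Margaria and Smolin (2018). The latter also keep the sender indifferent by adjusting her continuation payoff. Our version of this bookkeeping follows Fudenberg and Maskin (1991).

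Other foundations for commitment use information about past states, together with commitment types (Mathevet, Pearce and Stacchetti, 2024), private lying costs (Pei, 2023) or coarse records (Best and Quigley, 2024). Luo and Wolitzky (2024) need only past messages. They use commitment types and small lying costs, and cover monotone disclosure rules. Their payoff bound holds in every equilibrium, whereas we construct particular equilibria.

It is known that withholding information can improve dynamic incentives (Abreu, Milgrom and Pearce, 1991; Sugaya and Wolitzky, 2017), and that noise can improve static communication (Blume, Board and Kawamura, 2007). Best and Quigley (2024) design records that hide the sender's standing. In our model nobody designs the record, and the receiver sees almost all of it. The idea that a contraction between private signals can stop contagion appears in Cripps, Ely, Mailath and Samuelson (2008). We measure the contraction by hypercontractivity (Ahlswede and G\'acs, 1976; O'Donnell, 2014). Our check messages are a simple form of the anytime erasure codes of Sukhavasi and Hassibi (2016).

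\medskip

Section~\ref{sec:model} describes the game and the commitment benchmark. Section~\ref{sec:results} states the results, Section~\ref{sec:discussion} discusses their scope, and Section~\ref{sec:conclusion} concludes. Proofs are collected in Appendix~\ref{proofs}.

\section{Model}\label{sec:model}

There is a sender (she) and a receiver (he). The sets of states $\Omega$, actions $A$ and messages $M$ are finite, with $A\subseteq M$ and $|M|\ge2$. The states $(\omega_n)_{n\ge1}$ follow an irreducible aperiodic Markov chain with transition matrix $Q$, started from its invariant distribution $\mu$.

In period $n$, the sender sees $\omega_n$ and sends $m_n\in M$. With probability $\eps\in[0,1)$, independently of everything else, the message is lost. The receiver sees $y_n=m_n$ if it is delivered and $y_n=\emptyset$ if it is lost, and chooses $a_n\in A$. The sender observes neither $y_n$ nor $a_n$, and nobody observes payoffs. We call $(m_1,\dots,m_n)$ the \emph{sent history} and $(y_1,\dots,y_n)$ the \emph{received history}. Player $i\in\{S,R\}$ maximizes
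\[
\EE\Big[(1-\delta)\sum_{n\ge1}\delta^{n-1}u_i(\omega_n,a_n)\Big],
\]
where $u_i$ is normalized to take values in $[0,1]$. This defines the game $\Gamma(\eps,\delta)$.

Let $A^*(p)$ be the set of the receiver's best responses at belief $p$. We assume that every action is the unique best response at some belief. After deleting actions that are never optimal, this holds for generic $u_R$. The sender's indirect utility is
\[
\hat u_S(p)=\max_{a\in A^*(p)}\EE_p[u_S(\omega,a)].
\]
We call $\hat u_S(\mu)$ her \emph{babbling payoff}. She obtains it in the equilibrium in which messages are uniformly random and ties are broken in her favor. The chain is \emph{pseudo-renewal} if, for some $\alpha\in[0,1)$, we have $pQ=\alpha p+(1-\alpha)\mu$ for every belief $p$. The case $\alpha=0$ is that of i.i.d.\ states.

\medskip

\textbf{Equilibrium:} All our equilibria are exact. A sequential equilibrium requires optimality at every information set, under beliefs that are pointwise limits of the Bayesian beliefs of completely mixed profiles converging to the equilibrium. The receiver's action affects neither the states nor the sender's information. His strategy is therefore optimal exactly when he responds myopically to his belief about the current state.

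\begin{definition}
A payoff vector $e=(e_S,e_R)$ is \textbf{attainable} in sequential (respectively Nash) equilibrium if for every $\eta>0$ there is $\bar\eps>0$ with the following property. For every $\eps\in(0,\bar\eps)$ and all $\delta$ sufficiently close to $1$, the game $\Gamma(\eps,\delta)$ has a sequential (respectively Nash) equilibrium whose payoff is within $\eta$ of $e$.
\end{definition}

\textbf{Value of Commitment:} An \emph{$L$-period plan} is the joint law of $(\omega_1,a_1,\dots,\omega_L,a_L)$ obtained when each recommendation $a_n$ is drawn as a function of $(\omega_1,a_1,\dots,\omega_n)$. It is \emph{obedient} if, almost surely, $a_n$ is a best response to the law of $\omega_n$ given $a_1,\dots,a_n$. Obedient plans form a polytope. Let $\BB_L$ be the set of their expected average payoff vectors, and let
\[
\BB=\bigcap_{L\ge1}\BB_L .
\]
Thus $\BB_1$ is the payoff set of static Bayesian persuasion. The sender's best payoff in $\BB_1$ is the concave envelope $\operatorname{Cav}\hat u_S(\mu)$ (Kamenica and Gentzkow, 2011).

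\begin{proposition}\label{prop:upper}
As $\delta\to1$, every limit point of Nash equilibrium payoffs lies in $\BB$, whatever the loss probabilities. If the chain is pseudo-renewal, then $\BB=\BB_1$.
\end{proposition}

The proof uses only the receiver's optimality. Hence $\BB$ also bounds what a patient sender can achieve by committing to a dynamic strategy, as in the Markovian persuasion model of Lehrer and Shaiderman (2021).

\section{Main Results}\label{sec:results}

We first show that repetition does not help a sender with state-independent preferences who knows what the receiver has heard. We then show that rare unobserved losses give her full commitment power, and finally turn to general preferences.

\subsection{Read receipts}

Say that there are \emph{read receipts} if the sender observes $y_n$ at the end of period $n$. When $\eps=0$ she has them automatically. Let
\[
\operatorname{Qcav}\hat u_S(\mu)=\max\big\{v:\mu\in\operatorname{Co}\{p:\hat u_S(p)\ge v\}\big\}.
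\]
For state-independent preferences, this is her best payoff in static cheap talk (Lipnowski and Ravid, 2020).

\begin{proposition}\label{prop:receipts}
Suppose that $u_S$ is state-independent, the chain is pseudo-renewal, and there are read receipts. For every $\eps$ and $\delta$, no Nash equilibrium gives the sender more than $\operatorname{Qcav}\hat u_S(\mu)$.
\end{proposition}

For i.i.d.\ states and $\eps=0$, this bound is due to Kuvalekar, Lipnowski and Ramos (2022).

\begin{example}\label{ex:judge}
In each period a new defendant is guilty with probability $0.3$. A judge convicts if guilt has probability at least $1/2$, and a prosecutor earns $1$ per conviction. With commitment she earns $0.6$. With read receipts she earns $0$. Indeed, after every history some equilibrium message leaves the belief at or below $0.3$, and she must be willing to send such a message every time.
\end{example}

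\subsection{Sequential equilibrium payoffs}

We return to the game without read receipts.

\begin{theorem}\label{th:main}
Suppose that $u_S$ is state-independent. A payoff vector $e$ with $e_S>\hat u_S(\mu)$ is attainable in sequential equilibrium if and only if $e\in\BB$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $u_S$ is state-independent, and let $\bar v(\eps,\delta)$ be the supremum of the sender's sequential equilibrium payoffs. Then
\[
\lim_{\eps\downarrow0}\liminf_{\delta\uparrow1}\bar v(\eps,\delta)=\lim_{\eps\downarrow0}\limsup_{\delta\uparrow1}\bar v(\eps,\delta)=\max_{e\in\BB}e_S .
\]
For a pseudo-renewal chain, this limit is $\operatorname{Cav}\hat u_S(\mu)$, while $\bar v(0,\delta)\le\operatorname{Qcav}\hat u_S(\mu)$ for every $\delta$.
\end{corollary}

The corollary follows from Theorem~\ref{th:main} and Propositions~\ref{prop:upper} and~\ref{prop:receipts}; if the maximum equals $\hat u_S(\mu)$, babbling attains it. In Example~\ref{ex:judge}, a patient prosecutor earns almost $0.6$ as soon as the judge occasionally misses a message without her knowledge.

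\medskip

\textbf{Proof Sketch:} Fix a strictly obedient plan with payoff near $e$. Time is divided into blocks, which are \emph{active} or \emph{idle}. In an idle block the sender is silent. An active block consists of many rounds, each long enough to run the plan once. If she simply ran the plan in every round, the block's messages would form a word with i.i.d.\ letters, one letter per round.

\textbf{Sender's strategy}: In an active block she draws the word conditional on avoiding a forbidden set $F$. This occasionally requires her to disregard the state. The set $F$ must contain the words with too few favorable recommendations. It must also contain the words along which the receiver is often suspicious, that is, thinks it likely that she is steering away from $F$. These two requirements define a monotone map from sets to sets. Lemma~\ref{lem:hyper} shows that it sends sets of probability at most $\theta$ to sets of probability at most $\theta$. It therefore has a small fixed point. Every word outside this fixed point gives her nearly $e_S$ or more.

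She also keeps an account of what she is owed, computed from her own messages. A block is active when the account is high and idle when it is low. This makes every permitted infinite path give her exactly the same payoff.

\textbf{Receiver's strategy}: He takes a best response at every history. The check messages at the end of a block usually let him reconstruct the entire sent history, and hence the account. They also expose any forbidden history with probability close to one. After that he expects her messages to be uninformative, and she is willing to make them so.

\subsection{State-dependent preferences}

When $u_S$ depends on the state, the sender can profit from reassigning messages across states without changing their frequencies. An \emph{outcome} is a distribution $\nu$ on $\Omega\times A$ with state marginal $\mu$. The first part of the next definition is from Lin and Liu (2024).

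\begin{definition}
An outcome is \textbf{stable} if it is obedient and maximizes the sender's expected payoff among the outcomes with the same action marginal. It is \textbf{strict} if, in addition, it is the only maximizer and each action in its support is the unique best response to the posterior it induces.
\end{definition}

Stable outcomes are the equilibrium outcomes of the partial commitment model of Jain (2026) in which the receiver does not randomize. Let $\mathcal C$ be the closed convex hull of the payoffs of strict stable outcomes.

\begin{theorem}\label{th:general}
Suppose that states are i.i.d. For any $u_S$, every $e\in\mathcal C$ with $e_S>\hat u_S(\mu)$ is attainable in Nash equilibrium.
\end{theorem}

\begin{proposition}\label{prop:generic}
For Lebesgue-almost every $(u_S,u_R,\mu)$, every stable outcome is a limit of strict ones. Hence $\mathcal C$ is the convex hull of the payoffs of all stable outcomes.
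\end{proposition}

The sender is no longer indifferent about how messages are matched to states, so we cannot simply prescribe her behavior. Instead, we let her optimize subject to a cap: no word may be more than $1+\theta$ times as likely as under the target. The multipliers of these caps are nonnegative, so they can be collected through idle blocks. Lemma~\ref{lem:hyper} implies that they are small on average.

\section{Discussion}\label{sec:discussion}

\subsection{Uniform equilibrium and exact equilibrium}

Any limit on message frequencies distorts play when it binds. In Jain (2026), the receiver bears the distortion by acting against his belief. In Theorem~\ref{th:main}, the sender bears it by ignoring the state, which costs her nothing, and lost messages keep the receiver from knowing when she does so. Thus the main prediction of the approximate theory is also a prediction of the exact theory in an arbitrarily close game.

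The order of limits matters. For fixed $\delta$, payoffs converge uniformly as $\eps\to0$, so limits of equilibria are equilibria of the game without losses. By Proposition~\ref{prop:receipts}, rarer losses must therefore be compensated by greater patience.

In our equilibria the receiver's behavior is myopic and depends only on the received history. The results therefore also hold for a sequence of short-lived receivers who read a common record with randomly missing entries.

\subsection{On the scope of the results}

We use the fact that a delivered message is never altered. This is what makes a forbidden history provably forbidden. We also use babbling as the punishment, and do not characterize the payoffs below it. Theorem~\ref{th:general} is weaker than Theorem~\ref{th:main} in three ways: it assumes i.i.d.\ states, it has no converse, and its equilibria are Nash rather than sequential. The obstacle to sequential rationality is that a sender with state-dependent preferences may wish to remain informative after a deviation, in case it went unnoticed.

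\section{Conclusion}\label{sec:conclusion}

Repetition can replace commitment even when players are exactly rational and only messages are observed. For a sender with state-independent preferences, it is enough that she be slightly unsure of what the receiver has heard. Telling her can destroy the whole gain.

Three questions remain open. The first is whether Theorem~\ref{th:main} survives when messages are garbled rather than lost. The second is whether Theorem~\ref{th:general} extends to persistent states and to sequential equilibrium. The third is how much patience a given loss probability requires.

\appendix
\section{Omitted Proofs}\label{proofs}

\subsection{Proof of Proposition~\ref{prop:upper}}

Fix a Nash equilibrium and a window of $L$ consecutive periods. The first state in the window has law $\mu$. Given the states and actions so far in the window, the next state is drawn from $Q$. So the law of states and actions in the window is a plan. It is obedient, because the receiver almost surely best responds to information that includes his past actions. Now partition time into such windows. As $\delta\to1$, the normalized discount weights within a window converge to $1/L$. Since $\BB_L$ is compact and convex, every limit point of equilibrium payoffs lies in $\BB_L$, for every $L$.

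For the second claim we use the recursive strategy of Jain (2026). Take an obedient outcome with action marginal $\lambda$ and posteriors $p_a$. After posterior $p_a$, the next prior is $\alpha p_a+(1-\alpha)\sum_{a'}\lambda(a')p_{a'}$. It can be split into the same posteriors, and the resulting transition preserves $\lambda$. This gives an obedient plan of any length with the same payoff, so $\BB_1\subseteq\BB_L$. \qed

\subsection{Proof of Proposition~\ref{prop:receipts}}

Fix a Nash equilibrium. The sender knows the received history, and her expected stage payoff depends only on it. She thus faces a discounted decision problem whose state is the received history. At each such history of positive probability, every message sent with positive probability is optimal in this problem. Hence any policy that selects only such messages earns the equilibrium payoff.

Let $v=\operatorname{Qcav}\hat u_S(\mu)$. The function $\hat u_S$ is upper semicontinuous and takes finitely many values. So $\operatorname{Co}\{p:\hat u_S(p)>v\}$ is compact and does not contain $\mu$. Choose an affine function $f$ that is positive on this set and has $f(\mu)=0$.

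Suppose that the receiver's prior $q$ satisfies $f(q)\le0$, as it does in period $1$. Some equilibrium message induces a posterior $p$ with $f(p)\le0$. Let the sender select it. If it is lost, the posterior is $p=q$. In either case her stage payoff is at most $v$, and the next prior satisfies $f(pQ)=\alpha f(p)\le0$. This policy earns at most $v$. \qed

\subsection{Three lemmas}

The first lemma is the small-set expansion property behind both theorems. Its constant does not depend on the number of coordinates.

\begin{lemma}\label{lem:hyper}
Let $X=(X_1,\dots,X_k)$ have independent coordinates, each value of which has probability at least $\underline P>0$. Hide each coordinate independently with probability $\beta\in(0,1)$, and let $Y$ be any garbling of what remains visible. There is $\kappa>0$, depending only on $\underline P$ and $\beta$, such that for every function $\phi$ with values in $[0,1]$ and every $t>0$,
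\[
\PP\big(\EE[\phi(X)\mid Y]>t\big)\le t^{-2}\,\EE[\phi(X)]^{1+\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf T_\rho$ be the self-adjoint operator that keeps each coordinate with probability $\rho$ and resamples it otherwise. The General Hypercontractivity Theorem (O'Donnell, 2014, Chapter 10) states that, for $q>2$ and $p=q/(q-1)$,
\[
\|\mathsf T_\rho\phi\|_2\le\|\phi\|_p\qquad\text{whenever }0\le\rho\le(q-1)^{-1/2}\underline P^{\,1/2-1/q}.
\]
The bound on $\rho$ tends to $1$ as $q\downarrow2$, so we can choose $q$ to allow $\rho=\sqrt{1-\beta}$. Let $J$ be the set of visible coordinates. By Jensen's inequality,
\[
\EE\big[\EE[\phi\mid Y]^2\big]\le\EE\big[\EE[\phi\mid J,X_J]^2\big]=\langle\phi,\mathsf T_{1-\beta}\phi\rangle=\|\mathsf T_\rho\phi\|_2^2\le\EE[\phi]^{2/p}.
\]
Apply Markov's inequality and set $\kappa=2/p-1$.
\end{proof}

Next, let a block consist of $N$ \emph{data} periods followed by $\lceil\eta N\rceil$ \emph{check} periods, and let $T$ be its length. A \emph{code} specifies each check message as a function of all the data sent since period $1$. A sequence covering a whole number of blocks is a \emph{codeword} if its checks are correct. The receiver \emph{decodes} if exactly one codeword agrees with the delivered messages. From now on we identify $M$ with $\mathbb Z_{|M|}$.

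\begin{lemma}\label{lem:code}
Let $\eta,\zeta\in(0,1)$ and $2\eps|M|<\eta\log(4/3)$. For all large $N$ there is a code such that, at the end of every block:
\begin{enumerate}
\item[(a)] if a codeword was sent, the receiver decodes it with probability at least $1-\zeta$;
\item[(b)] whatever sequence was sent, the probability that a codeword other than this sequence agrees with the delivered messages is at most $\sqrt{\eps+\zeta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use linear checks, so that differences of codewords are codewords. Consider the higher loss probability $\eps'=2\eps-\eps^2\le1/2$. Let $Z_j$ be the number of codewords of $j$ blocks that vanish at all delivered positions, with $Z_0=1$. We choose the checks inductively so that $\EE[Z_j-1]\le\zeta$.

Draw each check of block $j$ as an independent uniformly random linear form in the data. If $i$ data messages of block $j$ are lost, there are $Z_{j-1}|M|^i$ candidates for the data of a codeword counted by $Z_j$. Each delivered check vanishes on a given nonzero candidate with probability at most $1/2$. Hence
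\[
\EE[Z_j-1]\le\EE[Z_{j-1}]\big(1+\eps'(|M|-1)\big)^N\Big(\frac{1+\eps'}2\Big)^{\lceil\eta N\rceil}\le2e^{2\eps|M|N}(3/4)^{\eta N}.
\]
This is at most $\zeta$ for large $N$, independently of $j$. Fix forms that do at least as well as the average. Then the lost positions contain the support of a nonzero codeword with probability at most $\zeta$, at rate $\eps'$ and hence at rate $\eps$. This proves (a).

For (b), let $s$ be the sequence sent and $p$ the probability in question. For each loss set $E$ that admits such a codeword, select one, $c(E)$. Draw two independent loss sets $E,E'$, and suppose both admit one. If $c(E)\ne c(E')$, their difference is a nonzero codeword supported in $E\cup E'$, which is a loss set of rate $\eps'$. If $c(E)=c(E')$, then $E'$ contains the nonempty set on which $c(E)$ differs from $s$. These events have probabilities at most $\zeta$ and $\eps$. So $p^2\le\zeta+\eps$.
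\end{proof}

\begin{lemma}\label{lem:strict}
Every obedient $L$-period plan is a limit of plans in which every sequence in $A^L$ has positive probability and every recommendation is the unique best response.
\end{lemma}

\begin{proof}
Each action is the unique best response at some full-support belief. Distinct actions therefore have distinct payoff vectors, so beliefs with a unique best response are dense. Given a full-support prior, subtract a small multiple of one such belief for each action, and split the remainder into full-support beliefs with unique best responses. After merging by action, we have a splitting in which every action is recommended, is uniquely optimal, and induces a full-support posterior. Since $Q$ preserves full support, this can be repeated $L$ times. Mix the resulting plan into the given one with a small weight. The obedience inequalities are linear in the plan, so they all become strict.
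\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Necessity follows from Proposition~\ref{prop:upper}. For sufficiency, fix $e\in\BB$ and $0<\eta\le(e_S-\hat u_S(\mu))/16$. We construct an equilibrium with payoff $e+O(\eta)$, where the implied constant depends only on the game and on $e$. The sender's payoff will be exactly
\[
v=e_S-11\eta .
\]
The parameters are chosen in the order $G,L,\bar\eps,\eps,\theta,K,\delta$.

\medskip

\textbf{Step 1: Rounds.} Choose $G$ so that, for all $n\ge G$, every mixture $q$ of the rows of $Q^n$ satisfies
\begin{equation}\label{eq:mix}
q\ge(1-\eta)\mu\qquad\text{and}\qquad A^*(q)\subseteq A^*(\mu).
\end{equation}
Let $L\ge(G+1)/\eta$. By Lemma~\ref{lem:strict}, there is an $L$-period plan $\pi$, with average payoff within $\eta$ of $e$, in which all recommendation sequences occur. Each recommendation beats every other action, in conditional expected payoff, by at least some $g\in(0,1]$.

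A \emph{round} has $\ell=G+1+L$ periods, and its messages form a \emph{letter}. A letter is either the \emph{void} letter $0^\ell$ or a \emph{live} letter $0^G1a_1\cdots a_L$. Let $\ZZ$ be the set of letters. Let $P$ give probability $\eta$ to the void letter and $(1-\eta)\pi(a_1,\dots,a_L)$ to each live letter, and put $\underline P=\min_zP(z)>0$.

An \emph{honest round} is played as follows. The sender sends $0$ for $G$ periods. Let $q$ be the law of the next state given all her past messages. By \eqref{eq:mix}, $q\ge(1-\eta)\mu$. In state $\omega$ she sends $1$ with probability $(1-\eta)\mu(\omega)/q(\omega)$, and then follows $\pi$ for $L$ periods. Otherwise she completes the void letter. Conditional on any past messages, the letter then has law $P$. Conditional also on its being live, the states and recommendations in the last $L$ periods have law exactly $\pi$.

Set $\zeta=\eta^2$ and
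\[
\bar\eps=\min\Big\{\eta^2,\ \frac\eta\ell,\ \frac{\eta\log(4/3)}{2|M|}\Big\},
\]
and fix $\eps\in(0,\bar\eps)$. A whole letter is lost with probability $\beta=\eps^\ell$. Let $\kappa$ be given by Lemma~\ref{lem:hyper}, and choose $\theta\in(0,\eta\underline P]$ so small that
\begin{equation}\label{eq:theta}
\eta^{-1}(3/g)^2(\theta/\underline P)^{1+\kappa}\le\theta/2 .
\end{equation}

\textbf{Step 2: Forbidden words.} The data of a block consist of $K$ rounds, so $N=K\ell$. They form a \emph{word} in $\ZZ^K$. The \emph{value} of a live letter is $L^{-1}\sum_tu_S(a_t)$, and that of the void letter is $0$. Its mean under $P$ is at least $e_S-2\eta$. Let $F_0$ be the set of words whose letters have average value below $e_S-3\eta$. Choose $K$ so large that $P^K(F_0)\le\theta/2$, that $\eta N\ge1$, and that Lemma~\ref{lem:code} applies.

For $F\subseteq\ZZ^K$, $k\le K$ and $x\in\ZZ^{k-1}$, define
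\[
\phi_k^F(x)=\max_{z\in\ZZ}P^K(F\mid x,z).
\]
Let $X$ have law $P^{k-1}$, and let $Y$ be what is received when $X$ is sent. Bounding the maximum by the sum gives $\EE[\phi^F_k(X)]\le P^K(F)/\underline P$. Put
\[
\psi^F_k(y)=\EE[\phi^F_k(X)\mid Y=y],
\]
and call $y$ \emph{suspicious} if $\psi^F_k(y)>g/3$. For a word $x$, let $D^F(x)$ be the average over $k$ of the probability that sending its first $k-1$ letters produces a suspicious $y$. Define
\[
\Phi(F)=F_0\cup\{x:D^F(x)>\eta\}.
\]

The map $\Phi$ is increasing for inclusion. Suppose that $P^K(F)\le\theta$. Lemma~\ref{lem:hyper} bounds the mean of $D^F$ under $P^K$ by $(3/g)^2(\theta/\underline P)^{1+\kappa}$. By Markov's inequality and \eqref{eq:theta}, $P^K(\Phi(F))\le\theta$. Iterating from the empty set therefore reaches a fixed point $F$ with $P^K(F)\le\theta$. Fix it and drop the superscripts. Every word $x\notin F$ has average value at least $e_S-3\eta$ and satisfies $D(x)\le\eta$.

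\medskip

\textbf{Step 3: Active and idle blocks.} Let $\Lambda$ be $P^K$ conditioned on avoiding $F$, and let $c=1/(1-P^K(F))$. For $x\in\ZZ^{k-1}$ and $z\in\ZZ$,
\begin{equation}\label{eq:sandwich}
c\,P^{k-1}(x)\big(1-\phi_k(x)\big)P(z)\le\Lambda(x,z)\le c\,P^{k-1}(x)P(z).
\end{equation}
In an \emph{active} block, after letters $x$, the sender plays an honest round with probability $cP^{k-1}(x)(1-\phi_k(x))/\Lambda(x)$. Otherwise she draws a letter, independently of the states, from the residual distribution that makes the overall conditional law $\Lambda(\cdot\mid x)$. The first inequality in \eqref{eq:sandwich} ensures that this is possible. In an \emph{idle} block, her data are $0^N$. In both cases she then sends the checks of Lemma~\ref{lem:code}.

Whether a block is active is a function of the sent history $h$ at its start, specified in Step 4. At every received history of positive probability, the receiver takes a best response, breaking ties in a fixed order. Let $U(h,x)$ be the sender's expected discounted average payoff in the block, given $h$ and the word $x$. Take $\delta$ so close to $1$ that the normalized discount weights in a block are within $\eta$ of the uniform weights in $\ell^1$, and that $(1-\delta^{T+G})/\delta^T\le\eta$.

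\begin{lemma}\label{lem:block}
If the block after $h$ is active, then $U(h,x)\ge v+\eta$ for every $x\notin F$. If it is idle, then $U(h,0^N)\le v-\eta$.
\end{lemma}

\begin{proof}
With probability at least $1-\zeta$, the receiver has decoded $h$ at the start of the block. Suppose that he has, and that the block is active. Suppose also that his observation $y$ of its first $k-1$ rounds is not suspicious, and that in round $k$ he has received $0^G1a_1\cdots a_t$ without loss.

Write $P(y)$ and $P(a_{\le t})$ for the probabilities of $y$ and of this prefix when letters are i.i.d. Up to a common factor for the deliveries in round $k$, the probability of his observation together with an honest round is $cP(y)(1-\psi_k(y))P(a_{\le t})>0$. By \eqref{eq:sandwich}, its total probability is at most $cP(y)P(a_{\le t})$. So he assigns probability at least $1-g/3$ to an honest round, in which case his posterior is that of $\pi$. Thus $a_t$ beats every other action by at least $(1-g/3)g-g/3>0$, and he obeys.

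Averaged over rounds, these conditions fail with probability at most $\zeta+D(x)+\ell\eps\le3\eta$. The last $L$ periods of the rounds make up a fraction $KL/T\ge1-3\eta$ of the block. Hence
\[
U(h,x)\ge(1-3\eta)(e_S-6\eta)-\eta\ge v+\eta .
\]

If the block is idle and he has decoded $h$, he knows its messages in advance. By \eqref{eq:mix}, from its $G$th period on he chooses from $A^*(\mu)$. So $U(h,0^N)\le\hat u_S(\mu)+\zeta+G/T+\eta\le\hat u_S(\mu)+3\eta\le v-\eta$.
\end{proof}

\textbf{Step 4: The account.} Start with $w_\emptyset=v$. The block after $h$ is active if $w_h\ge v$ and idle otherwise. Write $hx$ for the history at its end, checks included, and set
\begin{equation}\label{eq:account}
w_{hx}=w_h+\frac{1-\delta^T}{\delta^T}\big(w_h-U(h,x)\big).
\end{equation}
This definition is not circular. The accounts at the start of the first $j$ blocks determine the sender's play in those blocks. That determines the receiver's responses in them, hence the numbers $U(h,x)$, and hence the next accounts.

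We claim that $|w_h-v|\le\eta$ throughout. By Lemma~\ref{lem:block}, an account in $[v,v+\eta]$ weakly falls and an account in $[v-\eta,v)$ weakly rises. Each step has size at most $\eta$, so the claim follows by induction.

Let $\HH$ be the set of sent histories of positive probability. Equation \eqref{eq:account} says that $w_h=(1-\delta^T)U(h,x)+\delta^Tw_{hx}$. Since the account is bounded, every infinite message sequence that stays in $\HH$ gives the sender exactly $v$. Its continuation payoff at the start of a block is $w_h$.

Replace the sender's strategy by an equivalent behavior strategy. At a private history of probability zero whose messages lie in $\HH$, let her send any message that keeps them in $\HH$.

\medskip

\textbf{Step 5: Beliefs off the path.} A \emph{departure} is a sent history outside $\HH$ whose proper prefixes all lie in $\HH$. Assign distinct exponents $o(d)\in(1,2)$ to the countably many departures $d$. Outside $\HH$, the sender's strategy will depend only on her past messages. We specify it at the end of this step.

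For small $\xi>0$, perturb her strategy as follows. Inside $\HH$, a message that creates the departure $d$ has probability $\xi^{o(d)}$, whatever the states. The other messages have positive probabilities that converge to the prescribed ones. Outside $\HH$, with probability $1/|\log\xi|$ she sends a uniformly random message. The receiver trembles uniformly. Let beliefs be the limits along a sequence $\xi\to0$ on which they all converge.

Call a received history \emph{unexpected} if it agrees with no history in $\HH$. At the other histories, the limit belief is the Bayesian one. Suppose that $y$ has length $n'$ and first became unexpected in period $n\le n'$. Every sent history that agrees with $y$ begins with a departure $d$ of length $|d|\le n$. Its probability is $\xi^{o(d)}$ times a factor bounded above by $1$ and below by a constant multiple of $|\log\xi|^{-n'}$. In the limit, the receiver is therefore certain of the departure $d$ with the smallest exponent among those that agree with $y$.

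Messages from period $|d|$ on do not depend on the states. His belief about $\omega_{n'}$ is thus
\begin{equation}\label{eq:off}
q_d\,Q^{\,n'-|d|},
\end{equation}
where $q_d$ is the on-path law of $\omega_{|d|}$ given the first $|d|-1$ messages of $d$. This belief does not depend on the sender's strategy outside $\HH$. Let him best respond to it.

The receiver's strategy is now complete. Against it, the sender's payoff is a continuous function of her message sequence alone. At each history outside $\HH$, let her send the first message of a continuation that maximizes this function. This does not depend on the states, as required.

\medskip

\textbf{Step 6: Incentives.} The receiver best responds to consistent beliefs at every history, and the sender optimizes outside $\HH$. Since all sequences that stay in $\HH$ give her $v$, it remains to show that every other sequence gives her less.

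Suppose that a sequence first leaves $\HH$ in the block that starts at $h$. Histories in $\HH$ that end with a block are codewords. By Lemma~\ref{lem:code}(b), the received history at the end of this block is unexpected with probability at least $1-\sqrt{\eps+\zeta}\ge1-2\eta$. In that event, \eqref{eq:mix} and \eqref{eq:off} imply that after $G$ more periods the receiver always chooses from $A^*(\mu)$. The sender's continuation payoff at $h$ is therefore at most
\[
(1-\delta^{T+G})+\hat u_S(\mu)+2\eta\le\hat u_S(\mu)+3\eta<v-\eta\le w_h .
\]
Her payoffs before $h$ are unchanged, so her total is below $v$. The assessment is a sequential equilibrium.

\medskip

\textbf{Step 7: Payoffs.} In an active block, each round is honest with probability at least $1-\theta/\underline P\ge1-\eta$. An honest round is live with probability $1-\eta$. By the proof of Lemma~\ref{lem:block}, recommendations are disobeyed with average probability at most $3\eta$. So the expected payoff vector of an active block is $e+O(\eta)$. If $\iota$ is the expected discounted weight of idle blocks, then
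\[
v\le(1-\iota)e_S+\iota\,\hat u_S(\mu)+O(\eta).
\]
Hence $\iota=O(\eta)$, and the equilibrium payoff is $e+O(\eta)$. \qed

\subsection{Proof of Theorem~\ref{th:general}}

Fix $\eta$ and $v$ as in the previous proof. Choose strict stable outcomes $\nu_1,\dots,\nu_I$, not necessarily distinct, whose average payoff is within $\eta$ of $e$. Extend the list periodically. Let $\lambda_n$ be the action marginal of $\nu_n$, and let $A_n$ be its support.

\begin{lemma}\label{lem:sharp}
There is $g\in(0,1]$ such that, for every $n$:
\begin{enumerate}
\item[(a)] if $\|\nu-\nu_n\|_1\le g$, then $\sum_\omega\nu(\omega,a)\big(u_R(\omega,a)-u_R(\omega,a')\big)>0$ for all $a\in A_n$ and $a'\ne a$;
\item[(b)] if $|c-u_S|\le g$ on $\Omega\times A_n$, and $\nu$ maximizes $\EE_\nu[c]$ among the outcomes with a given action marginal $\lambda\in\Delta(A_n)$, then $\|\nu-\nu_n\|_1\le|\Omega|\,\|\lambda-\lambda_n\|_1$.
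\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from strict obedience. For (b), view $\nu-\nu_n$ as a flow in the bipartite graph on $\Omega\cup A_n$. It runs from $\omega$ to $a$ where it is positive and from $a$ to $\omega$ where it is negative, and it is balanced at every state. Decompose it into simple directed cycles and simple directed paths between actions, the paths having total weight $\frac12\|\lambda-\lambda_n\|_1$.

A small multiple of any cycle in this decomposition can be added to $\nu_n$, or subtracted from $\nu$, without violating nonnegativity or changing marginals. By strictness, adding it lowers the expectation of $u_S$. There are finitely many cycles, so for small $g$ it also lowers that of $c$. Subtracting it would then improve on $\nu$. Hence there are no cycles. Each path has at most $2|\Omega|$ edges, which gives the bound.
\end{proof}

Let $C=4|\Omega|+3$. Choose $\zeta,\bar\eps>0$ with $\bar\eps+\zeta\le\min\{\eta^2,\eta/C,g/2\}$ and $2\bar\eps|M|<\eta\log(4/3)$. Fix $\eps\in(0,\bar\eps)$. Take $\kappa$ from Lemma~\ref{lem:hyper}, with $\beta=\eps$ and $\underline P$ the smallest positive value of the $\lambda_n$. Choose $\theta\in(0,\eta/C]$ so small that
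\[
d:=(3/g)^2(C\theta)^{1+\kappa}\le\theta\min\{g/8,\eta/3\}.
\]
Blocks are as in Lemma~\ref{lem:code}, with $N$ a large multiple of $I$. The discount factor is chosen last. Let $P=\lambda_1\otimes\dots\otimes\lambda_N$.

\medskip

\textbf{Step 1: An auxiliary game.} A \emph{block plan} $\pi$ specifies, for each $n\le N$, the probability $\pi_n(x,\omega,a)\ge0$ that the first $n-1$ data messages are $x\in\prod_{k<n}A_k$, the current state is $\omega$, and the current message is $a\in A_n$. Its message law $\Lambda$ must satisfy
\[
\Lambda(\emptyset)=1,\qquad\sum_a\pi_n(x,\omega,a)=\Lambda(x)\mu(\omega),\qquad\Lambda(x,a)=\sum_\omega\pi_n(x,\omega,a).
\]
Because states are i.i.d., these are exactly the laws that the sender can induce with such messages. The target plan is $\pi_n^*(x,\cdot)=P(x)\nu_n$. Consider the constraints
\begin{align}
\Lambda(x)&\le(1+\theta)P(x)&&\text{for every word }x,\label{eq:cap}\\
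\|\pi_n-\pi_n^*\|_1&\le C\theta&&\text{for every }n\le N.\label{eq:close}
\end{align}

Suppose that play in the earlier blocks and the current accounts $w_h$ have been defined. As before, $h$ is active if $w_h\ge v$, and an idle sender sends $0^N$ followed by the checks. Fix $a_0\in A^*(\mu)$. The receiver plays $a_0$ in check periods and after lost messages, which is optimal on the path.

The rest of the block is determined by an auxiliary game. Each active $h$ chooses a block plan subject to \eqref{eq:cap} and \eqref{eq:close}, to maximize the sender's discounted average payoff $U_h(\pi)$ in the block. The receiver chooses a mixed action for each remaining received history in the block, to maximize his expected payoff. Strategy sets are nonempty polytopes, and payoffs are continuous and affine in each player's own strategy. So an equilibrium exists. Fix one, and let $\pi^h$ be the plan chosen by $h$.

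\medskip

\textbf{Step 2: Constraint \eqref{eq:close} does not bind.} Fix an active $h$, and let
\[
\phi_n(x)=\tfrac13\big\|\pi^h_n(x,\cdot)/P(x)-\nu_n\big\|_1\in[0,1].
\]
Its mean under $P$ is at most $C\theta$. Call an observation $y$ of the first $n-1$ data periods suspicious if $\EE_P[\phi_n\mid y]>g/3$. Let $D_n(x)$ be the probability that sending $x$ produces a suspicious $y$. Lemma~\ref{lem:hyper} gives $\EE_P[D_n]\le d$.

Suppose that the receiver has decoded $h$ and that $y$ is not suspicious. His joint belief about the current state and message is proportional to $\EE_P[\pi_n^h(X,\cdot)/P(X)\mid y]$, which is within $g$ of $\nu_n$. By Lemma~\ref{lem:sharp}(a), each $a\in A_n$ then has positive probability and is obeyed when delivered. Hence the sender's expected stage payoff $c_n(x,\omega,a)$ satisfies
\begin{equation}\label{eq:cost}
|c_n(x,\omega,a)-u_S(\omega,a)|\le\eps+\zeta+D_n(x).
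\end{equation}

Let $\pi$ maximize $U_h$ subject to \eqref{eq:cap} alone, and let $\Lambda$ be its message law. On prefixes of any length, $\|\Lambda-P\|_1\le2\theta$. Therefore
\[
\sum_x\Lambda(x)\|\Lambda(\cdot\mid x)-\lambda_n\|_1\le4\theta,\qquad\Lambda(D_n>g/2)\le4d/g .
\]
Whenever $\Lambda(x)>0$, the outcome $\pi_n(x,\cdot)/\Lambda(x)$ maximizes the expectation of $c_n(x,\cdot)$ given its marginals, since changing it with the marginals fixed affects nothing else. If $D_n(x)\le g/2$, then \eqref{eq:cost} lets us apply Lemma~\ref{lem:sharp}(b). Otherwise we bound its distance from $\nu_n$ by $2$. Summing over $x$,
\[
\|\pi_n-\pi_n^*\|_1\le4|\Omega|\theta+8d/g+2\theta\le C\theta .
\]
So $\pi$ satisfies \eqref{eq:close}. It follows that $\pi^h$ also maximizes $U_h$ subject to \eqref{eq:cap} alone.

\medskip

\textbf{Step 3: The multipliers are small.} By linear programming duality, there is a function $b_h\ge0$ on words such that $\pi^h$ attains
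\[
v_h:=\max_\pi\big\{U_h(\pi)-\EE_\Lambda[b_h]\big\}
\]
over all block plans, and its message law $\Lambda^h$ satisfies $\EE_{\Lambda^h}[b_h]=(1+\theta)\EE_P[b_h]$. Comparing $\pi^h$ with $\pi^*$ gives
\begin{equation}\label{eq:dual}
\theta\,\EE_P[b_h]\le U_h(\pi^h)-U_h(\pi^*).
\end{equation}

Since $\nu_n$ is stable, duality for the transportation problem provides $t_n:A_n\to\mathbb R$ such that
\[
\EE_\nu[u_S]-\EE_{\nu_n}[u_S]\le\EE_\lambda[t_n]-\EE_{\lambda_n}[t_n]
\]
for every outcome $\nu$ with action marginal $\lambda\in\Delta(A_n)$. Let $\chi_n$ be the normalized discount weights in the block, and put $\bar t(x)=\sum_{n\le N}\chi_nt_n(x_n)$. By \eqref{eq:close} and \eqref{eq:cost},
\[
U_h(\pi^h)-U_h(\pi^*)\le\EE_{\Lambda^h}[\bar t\,]-\EE_P[\bar t\,]+(\eps+\zeta)C\theta+3d .
\]
Since $|\Lambda^h/P-1|\le1$, the difference of expectations is at most the standard deviation of $\bar t$ under $P$. This is at most $\eta\theta$ once $N$ is large and $\delta$ is close to $1$. The other two terms are also at most $\eta\theta$ each. So \eqref{eq:dual} gives $\EE_P[b_h]\le3\eta$.

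In particular, $b_h\le3\eta/\min_xP(x)$, a bound that does not depend on $h$ or $\delta$. By \eqref{eq:cost}, $U_h(\pi^*)\ge(1-2\eta)(e_S-3\eta)-\eta\ge e_S-6\eta$. Hence
\[
v_h\ge U_h(\pi^*)-\EE_P[b_h]\ge v+\eta .
\]

\textbf{Step 4: Equilibrium.} For active $h$, set $U(h,x)=v_h+b_h(x)$. For idle $h$, let $U(h,0^N)$ be the sender's payoff in the block, which is at most $\hat u_S(\mu)+\zeta\le v-\eta$. Update the account by \eqref{eq:account} and pass to the next block. The numbers $U(h,x)$ are bounded uniformly in $h$ and $\delta$. So, as before, $|w_h-v|\le\eta$ when $\delta$ is close to $1$.

Define $\HH$ as before. At unexpected histories, change the receiver's action to $a_0$. This does not affect any sender strategy that stays in $\HH$, and the receiver still best responds at every history of positive probability.

At an active $h$, every block plan that stays in $\HH$ satisfies
\[
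(1-\delta^T)U_h(\pi)+\delta^T\EE_\Lambda[w_{hx}]=w_h+(1-\delta^T)\big(U_h(\pi)-\EE_\Lambda[b_h]-v_h\big)\le w_h,
\]
with equality for $\pi^h$. At an idle $h$ there is only one way to stay in $\HH$, and equality holds. Since the account is bounded, the prescribed strategy earns $w_h$ from $h$ on, and it is optimal among the strategies that stay in $\HH$.

If the sender leaves $\HH$, Lemma~\ref{lem:code}(b) bounds her continuation payoff from the next block on by $\hat u_S(\mu)+2\eta\le v-3\eta$. Reverting instead to the prescribed strategy at that moment gives at least $v-\eta$ from the next block on, and costs at most $1-\delta^T$ in the current block. For $\delta$ close to $1$, leaving is unprofitable. The profile is thus a Nash equilibrium.

Finally, \eqref{eq:close} and the obedience established in Step 2 show that each active block has expected payoff $e+O(\eta)$. Step 7 of the previous proof then shows that the equilibrium payoff is $e+O(\eta)$. \qed

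\subsection{Proof of Proposition~\ref{prop:generic}}

For $E\subseteq\Omega\times A$, let $K_{E,a}$ be the cone of nonnegative measures on $\{\omega:(\omega,a)\in E\}$ under which $a$ is a best response. Let $K_E=\sum_aK_{E,a}$. Each of the following holds outside a null set of primitives:
\begin{enumerate}
\item[(i)] the alternating sum of $u_S$ is nonzero on every simple cycle of the complete bipartite graph on $\Omega\cup A$;
\item[(ii)] an action that is optimal at some belief in a face of $\Delta(\Omega)$ is uniquely optimal at some belief in that face;
\item[(iii)] $\mu$ is not on the boundary of any of the finitely many cones $K_E$.
\end{enumerate}
For (ii), note that the largest margin by which $a$ is optimal on a face increases strictly when a constant is added to $u_R(\cdot,a)$. It is therefore zero only on a null set.

Let $\nu$ be stable, with support $E$. By duality for the transportation problem, every outcome supported in $E$ is optimal for the sender given its marginals. By (i), it is the only optimum, since two optima would differ by cycles with alternating sum zero.

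We have $\mu\in K_E$, so by (iii) $\mu$ is in the interior of $K_E$. The relative interior of a sum of convex sets is the sum of their relative interiors. Hence $\mu=\sum_a\nu'(\cdot,a)$, with each $\nu'(\cdot,a)$ in the relative interior of $K_{E,a}$. By (ii), each action used by $\nu$ is uniquely optimal somewhere in $K_{E,a}$, and hence throughout its relative interior. Thus $(1-s)\nu+s\nu'$ is a strict stable outcome for every $s\in(0,1]$. Finally, the set of stable outcomes is compact, so the convex hull of their payoffs is closed. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D., P. Milgrom and D. Pearce (1991). Information and timing in repeated partnerships. \emph{Econometrica} 59.

Ahlswede, R. and P. G\'acs (1976). Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Annals of Probability} 4.

Best, J. and D. Quigley (2024). Persuasion for the long run. \emph{Journal of Political Economy} 132.

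Blume, A., O. Board and K. Kawamura (2007). Noisy talk. \emph{Theoretical Economics} 2.

Cripps, M., J. Ely, G. Mailath and L. Samuelson (2008). Common learning. \emph{Econometrica} 76.

Fudenberg, D., D. Kreps and E. Maskin (1990). Repeated games with long-run and short-run players. \emph{Review of Economic Studies} 57.

Fudenberg, D. and E. Maskin (1991). On the dispensability of public randomization in discounted repeated games. \emph{Journal of Economic Theory} 53.

Jain, A. (2026). Dynamic cheap talk without feedback. arXiv:2604.26443.

Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.

Kuvalekar, A., E. Lipnowski and J. Ramos (2022). Goodwill in communication. \emph{Journal of Economic Theory} 203, 105467.

Lehrer, E. and D. Shaiderman (2021). Markovian persuasion. Working paper.

Lin, X. and C. Liu (2024). Credible persuasion. \emph{Journal of Political Economy} 132.

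Lipnowski, E. and D. Ravid (2020). Cheap talk with transparent motives. \emph{Econometrica} 88.

Luo, D. and A. Wolitzky (2024). Marginal reputation. arXiv:2411.15317.

Margaria, C. and A. Smolin (2018). Dynamic communication with biased senders. \emph{Games and Economic Behavior} 110.

Mathevet, L., D. Pearce and E. Stacchetti (2024). Reputation and information design. Working paper.

O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

Pei, H. (2023). Repeated communication with private lying costs. \emph{Journal of Economic Theory} 210.

Renault, J., E. Solan and N. Vieille (2013). Dynamic sender-receiver games. \emph{Journal of Economic Theory} 148.

Sugaya, T. and A. Wolitzky (2017). Bounding equilibrium payoffs in repeated games with private monitoring. \emph{Theoretical Economics} 12.

Sukhavasi, R. T. and B. Hassibi (2016). Linear time-invariant anytime codes for control over noisy channels. \emph{IEEE Transactions on Automatic Control} 61.
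\par}

\end{document}
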